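\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PlN}{\mathbb{P}_{\lambda}^{N^2}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MiFL}{\mathsf{MeanFL}}
\newcommand{\MiLR}{\mathsf{MeanLR}}
\newcommand{\MFL}{\mathsf{MaxFL}}
\newcommand{\MLR}{\mathsf{MaxLR}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Rise}{\mathsf{Rise}}
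\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\Dip}{\mathsf{Dip}}
\newcommand{\xmid}{x_{\mathsf{mid}}}

\title{A short proof of cube-root fluctuations\\ for an area-constrained random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Alimonte and Panis proved that an oriented lattice path, penalised by its length and conditioned to enclose an area at least $N^2$, has mean facet length of order $N^{2/3}$ and mean local roughness of order $N^{1/3}$. We give a short and elementary proof of this theorem. We cut the path where it crosses the diagonal. An explicit change of measure then compares each half, at the cost of a constant factor, with a walk having independent increments and a parabolic mean. The only tools are the Berry--Esseen inequality, Doob's inequality and the reflection principle. The argument improves the known upper tails, and it also recovers the logarithmic corrections for the maximal facet length and the maximal local roughness.
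\end{abstract}

\section{Introduction}

A large droplet of one phase immersed in another has a deterministic macroscopic shape, described by the Wulff construction~\cite{DKS}. At smaller scales its boundary is rough, and one can measure this by comparing the boundary with its convex hull. For planar random-cluster models, Alexander~\cite{Ale} proved upper bounds with exponent $1/3$ for an averaged distance between the two, and Uzun and Alexander~\cite{UA} obtained lower bounds for Bernoulli percolation. Hammond~\cite{Ham1,Ham2,Ham3} then showed that, for a droplet of area $N^2$, the longest facet of the hull has order $N^{2/3}(\log N)^{1/3}$ and the largest distance to the hull has order $N^{1/3}(\log N)^{2/3}$.

Hammond also proposed an oriented random walk version of the problem, which was analysed by D'Alimonte and Panis~\cite{DP}. Their main theorem concerns a \emph{typical} facet, for which the scales are exactly $N^{2/3}$ and $N^{1/3}$, with no logarithm. They also established the analogue of Hammond's result for the maxima.

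The purpose of this article is to give a simpler proof of the main theorem of~\cite{DP}. The proof is contained in Sections~\ref{sec:prelim} and~\ref{sec:mean}, and it uses no result from~\cite{DP}. The theorem on the maxima follows with little extra work.

\subsection{Definition of the model and statement of the main results}

Write $\N=\{0,1,\dots\}$. Let $\Lambda$ be the set of finite paths in $\N^2$ that go from the $y$-axis to the $x$-axis by unit steps to the right or downwards. For $\gamma\in\Lambda$, let $|\gamma|$ be its number of steps and $\A(\gamma)$ the area between $\gamma$ and the axes. Given $0<\lambda<\frac12$, set
\[
\PP_\lambda[\gamma]:=(1-2\lambda)\lambda^{|\gamma|},\qquad
\PlN:=\PP_\lambda[\,\cdot\mid \A\ge N^2].
\]

\begin{Def}[Facets, local roughness]
Let $\gamma\in\Lambda$ have positive area. The convex hull $\K$ of $\gamma\cup\{(0,0)\}$ is a polygon with two sides on the axes. Its other sides are the \emph{facets}, and their union $\mathcal C$ is the \emph{least concave majorant} of $\gamma$. The \emph{local roughness} $\LR(z)$ of a vertex $z$ of $\gamma$ is its Euclidean distance to $\mathcal C$.
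\end{Def}

Each step increases $x-y$ by one. Hence $\gamma$ has exactly one vertex on the diagonal, which we write as $\xmid=(D,D)$.

\begin{Def}[$\MiFL$, $\MiLR$]
The \emph{mean facet} is the facet that meets the diagonal (the leftmost one if there are two). Its Euclidean length is $\MiFL$, and $\MiLR:=\LR(\xmid)$.
\end{Def}

\begin{Th}[{\cite[Theorem 1.3]{DP}}]\label{th:mean}
Fix $0<\lambda<\frac12$ and $\varepsilon>0$. One can find $c,C>0$ and $N_0$ such that, whenever $N\ge N_0$,
\[
\PlN\big[cN^{2/3}<\MiFL<CN^{2/3}\big]>1-\varepsilon,\qquad
\PlN\big[cN^{1/3}<\MiLR<CN^{1/3}\big]>1-\varepsilon .
\]
\end{Th}

\begin{Rem}
Proposition~\ref{prop:upper} gives stretched exponential upper tails with exponent $3$ for $\MiFL$ and $3/2$ for $\MiLR$. It implies Propositions 3.1 and 3.2 of~\cite{DP}, where the exponents are $3/2$ and $6/5$.
\end{Rem}

Let $\MFL$ be the largest length of a facet, and $\MLR$ the largest local roughness of a vertex.

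\begin{Th}[{\cite[Theorem 1.5]{DP}}]\label{th:max}
Fix $0<\lambda<\frac12$. For some $c,C>0$, with $\PlN$-probability tending to $1$ as $N\to\infty$,
\[
c<\frac{\MFL}{N^{2/3}(\log N)^{1/3}}<C
\qquad\text{and}\qquad
c<\frac{\MLR}{N^{1/3}(\log N)^{2/3}}<C .
\]
\end{Th}

\subsection{Related works and known results}

The only earlier proof of Theorem~\ref{th:mean} that we know is the one in~\cite{DP}, which works directly under the conditioned measure. Its upper bounds combine an estimate on the excess area, a surgery that excludes flat stretches, a monotone coupling and two resampling arguments. Its lower bounds use a second surgery, invariance principles for bridges and the structure of the concave majorant of the Brownian bridge. None of these is needed below.

Our ingredients have well-known sources. A path bounds a Young diagram, and cutting it at the diagonal is the classical Durfee square decomposition~\cite{And}. The study of random partitions through conditioned independent geometric variables goes back to Fristedt~\cite{Fri}, as does the use of a local estimate to remove the conditioning from some of these variables. The closest antecedents of our change of measure are the geometric variables with log-linear parameters of Vershik and Yakubovich~\cite{VY} and of Melczer, Panova and Pemantle~\cite{MPP}. For walks with an area constraint, exponential tilting was used by Dobrushin and Hryniv~\cite{DH}; see~\cite{OV,DLZ} for recent uses in neighbouring models.

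Cube-root scales for a walk with parabolic mean are familiar in statistics~\cite{Gro,KP}, and Lemma~\ref{lem:par} is a version of the slicing argument of Kim and Pollard~\cite{KP}. The upper bound on $\MLR$ is of Kiefer--Wolfowitz type~\cite{KW,DL}. For the lower bound on $\MLR$ we follow the plan of~\cite{Ham2,DP}, which is to make many attempts, each succeeding with probability a small negative power of $N$. What this article adds is the choice of a tilt adapted to the Durfee square, and the resulting reduction of both theorems to one half of the path.

\subsection{A tilting strategy}

The vertex $\xmid$ splits the path into two \emph{arms}. Given $D=d$, the lengths of their straight runs are independent under $\PP_\lambda$, and the area is an affine function of them. They therefore stay independent under the tilt $\e^{\beta\A/d}$. We take $\beta=\log\frac1{2\lambda}$. This choice gives both arms mean slope $-1$ at $\xmid$, whatever the value of $d$.

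After tilting, the constraint amounts to asking that the area fall in a window of width of order $N$. The area of a single arm has standard deviation of order $N^{3/2}$. So, whatever the right arm does, the left arm hits the window with probability $O(N^{-1/2})$, and this is also the order of the total probability of the window. The constraint can thus be dropped, at a constant cost, for events that involve \emph{one} arm.

Elementary geometry reduces Theorem~\ref{th:mean} to such events. After $j$ rows, the height of an arm above the line $x+y=2d$ has mean of order $-j^2/N$ and fluctuations of order $\sqrt j$. These balance at $j\asymp N^{2/3}$, where both have order $N^{1/3}$.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains the change of measure and the geometric reduction. Theorem~\ref{th:mean} is proved in Section~\ref{sec:mean}, and Theorem~\ref{th:max} in Section~\ref{sec:max}. Section~\ref{sec:disc} comments on the scope of the method.

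\paragraph{Notations and conventions.}
From now on $\lambda$ is fixed and $N$ is large. The constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $\lambda$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$. A variable is \emph{geometric with ratio $p$} if it equals $k\in\N$ with probability $(1-p)p^k$. Its mean is $p/(1-p)$ and its variance is $p/(1-p)^2$.

\section{Preliminary results}\label{sec:prelim}

\subsection{The two arms and the tilted measure}

Let $\gamma$ have positive area, so that $d:=D(\gamma)\ge1$. Its \emph{right arm} is the part from $\xmid$ onwards, and its \emph{left arm} is the part up to $\xmid$. For $0\le j\le d$, let $X_j$ be the number of horizontal steps of the right arm on the line $y=d-j$. A prime always denotes the mirror image of an object or an event under the exchange of the two coordinates. Thus $X_j'$ counts the vertical steps of the left arm on the line $x=d-j$. The map $\gamma\mapsto(X,X')$ is a bijection from $\{D=d\}$ onto $\N^{d+1}\times\N^{d+1}$, and
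\begin{equation}\label{eq:coding}
|\gamma|=2d+\sum_{j=0}^d(X_j+X_j'),\qquad
\A(\gamma)=d^2+\sum_{j=0}^d(d-j)(X_j+X_j').
\end{equation}
For $s\in[0,1]$, set
\[
\beta:=\log\frac1{2\lambda}>0,\qquad p(s):=\frac{\e^{-\beta s}}2,\qquad
m(s):=\frac{p(s)}{1-p(s)},\qquad a:=1+2\int_0^1(1-s)m(s)\,ds .
\]
Note that $\lambda\le p\le\frac12$, that $m(0)=1$, and that $-dm/ds\asymp1$.

\begin{Def}[Tilted measure]
Let $\Q_d$ be the probability measure on $\{D=d\}$ under which all the variables $X_j,X_j'$ are independent, with $X_j$ and $X_j'$ geometric with ratio $p(j/d)$. Its expectation is denoted by $\E_d$.
\end{Def}

\begin{Lemma}[Change of measure]\label{lem:tilt}
Uniformly in $d\ge1$ and in $\gamma\in\{D=d\}$,
\[
\E_d[\A]=ad^2+O(d)\qquad\text{and}\qquad
\lambda^{|\gamma|}\asymp \e^{-\beta(ad+\A(\gamma)/d)}\,\Q_d[\gamma].
\]
\end{Lemma}

\begin{proof}
For a fixed smooth function $f$, we have $\sum_{j=0}^df(j/d)=d\int_0^1f+O(1)$. With $f(s)=(1-s)m(s)$ and~\eqref{eq:coding}, this gives the first claim. Since $p(j/d)=\lambda\e^{\beta(d-j)/d}$, \eqref{eq:coding} also gives
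\begin{equation}\label{eq:Qd}
\Q_d[\gamma]=\lambda^{|\gamma|}\,\e^{\beta\A(\gamma)/d-\beta d}\cdot\lambda^{-2d}\prod_{j=0}^d\big(1-p(j/d)\big)^2 .
\end{equation}
The function $f=\log\frac{1-p}{\lambda}$ has value $\beta$ at $0$ and derivative $\beta m$. Hence
\[
\int_0^1f=\beta+\beta\int_0^1(1-s)m(s)\,ds=\frac{\beta(a+1)}2 .
\]
It follows that $\lambda^{-2d}\prod_j(1-p(j/d))^2\asymp\e^{\beta(a+1)d}$, which proves the second claim.
\end{proof}

\subsection{Removing the area constraint}

Set $d_N:=N/\sqrt a$ and $I_N:=\N\cap[d_N/2,2d_N]$. The next proposition is the only place where we deal with the conditioning.

\begin{Prop}[One-arm comparison]\label{prop:comp}
For every event $E$ that depends only on the right arm, that is, on $(D,X)$,
\[
\PlN[E]=\PlN[E']\le C\max_{d\in I_N}\Q_d[E]+C\e^{-cN}.
\]
\end{Prop}

We use the Berry--Esseen inequality~\cite[Section XVI.5]{Fel} in the following form. Let $\Sigma$ be a finite sum of independent variables $\xi_i$, with total variance $\sigma^2>0$, and let $G$ be Gaussian with the same mean and variance as $\Sigma$. Then, with a universal constant $C$, every interval $I$ satisfies
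\begin{equation}\label{eq:BE}
\big|\PP[\Sigma\in I]-\PP[G\in I]\big|\le C\sigma^{-3}\sum_i\E|\xi_i-\E\xi_i|^3 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
The equality holds by symmetry. On $\{D=d\}$, put $T:=(\A-N^2)/d$, so that
\[
ad+\frac{\A}{d}=2ad_N+\frac{a(d-d_N)^2}{d}+T .
\]
Let $g(d):=\e^{-\beta a(d-d_N)^2/d}$ and $w(t):=\e^{-\beta t}\one_{t\ge0}$. By Lemma~\ref{lem:tilt}, after cancelling the factor $\e^{-2\beta ad_N}$,
\begin{equation}\label{eq:ratio}
\PlN[E]\asymp\frac{\sum_{d\ge1}g(d)\,\E_d[w(T)\one_E]}{\sum_{d\ge1}g(d)\,\E_d[w(T)]}.
\end{equation}
Under $\Q_d$, the variable $T$ equals a constant plus $\sum_j(1-j/d)(X_j+X_j')$. All the ratios lie in $[\lambda,\frac12]$. So $T$ has variance $\asymp d$, and the error in~\eqref{eq:BE} for $T$ is $O(d^{-1/2})$. Both facts remain true conditionally on $X$, since the terms in $X'$ are still present.

\emph{The numerator.} By~\eqref{eq:BE}, $\Q_d[k\le T<k+1\mid X]\le Cd^{-1/2}$ for every $k$. Multiplying by $\e^{-\beta k}$ and summing over $k\in\N$ gives $\E_d[w(T)\mid X]\le Cd^{-1/2}$. Therefore
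\[
\E_d[w(T)\one_E]\le Cd^{-1/2}\,\Q_d[E].
\]
Moreover $\sum_{d\in I_N}g(d)\le C\sqrt N$, while $g(d)\le\e^{-c\max(d,N)}$ for $d\notin I_N$. The numerator in~\eqref{eq:ratio} is thus at most $C\max_{d\in I_N}\Q_d[E]+C\e^{-cN}$.

\emph{The denominator.} Suppose that $|d-d_N|\le\sqrt N$. Then $g(d)\ge c$, and Lemma~\ref{lem:tilt} gives $\E_d[T]=a(d^2-d_N^2)/d+O(1)=O(\sqrt N)$. The Gaussian law with the mean and variance of $T$ therefore has density at least $cN^{-1/2}$ on $[0,\sqrt N]$. By~\eqref{eq:BE},
\[
\Q_d[0\le T\le b]\ge(cb-C)N^{-1/2}\qquad\text{for }0\le b\le\sqrt N .
\]
Fix a constant $b$ with $cb-C\ge1$. Then $\E_d[w(T)]\ge\e^{-\beta b}N^{-1/2}$. There are at least $\sqrt N$ such values of $d$, so the denominator in~\eqref{eq:ratio} is bounded below by a positive constant.
\end{proof}

\subsection{The height walk}

Define the \emph{height} of a point by $h(x,y):=x+y-2D$. For $0\le j\le D$, set
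\[
S_j:=X_0+\dots+X_j-j,\qquad z_j:=(D+j+S_j,\;D-j),\qquad M:=\max_{0\le j\le D}S_j .
\]
Then $z_j$ is the last vertex of the right arm on the line $y=D-j$, and its height is $S_j$.

Let $d\in I_N$, and write $\mu_j:=\E_d[S_j]$, $\bar S_j:=S_j-\mu_j$ and $\bar S_{-1}:=0$. We need two facts about $S$ under $\Q_d$. First, since $1-m(s)\asymp s$,
\begin{equation}\label{eq:drift}
1-\mu_j=\sum_{i=0}^j\big(1-m(i/d)\big)\asymp\frac{j^2}{N}.
\end{equation}
Second, for $i\ge-1$, $n\ge1$ and $r>0$, with $j$ restricted to $j\le d$,
\begin{equation}\label{eq:doob}
\Q_d\Big[\max_{i<j\le i+n}|\bar S_j-\bar S_i|\ge r\Big]\le2\exp\big(-c\min(r^2/n,\,r)\big).
\end{equation}
Indeed, the ratios are at most $\frac12$, so $\E_d[\e^{\theta(X_j-\E_dX_j)}]\le\e^{C\theta^2}$ for $|\theta|\le\frac12$. Doob's inequality bounds the probability by $2\e^{Cn\theta^2-\theta r}$ for $0\le\theta\le\frac12$, and we take $\theta=\min(\frac r{2Cn},\frac12)$.

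\subsection{Reading the mean facet from the arms}

This subsection is deterministic. We start with two observations.
\begin{itemize}
\item[(G1)] A vertex of the right arm that is extremal in $\K$ is one of the $z_j$. Indeed, any other vertex of that arm lies strictly between $(0,D-j)\in\K$ and $z_j$, for some $j$.
\item[(G2)] The outer normal of a facet has non-negative coordinates, so no point of $\K$ exceeds a point of $\mathcal C$ strictly in both coordinates. In particular, if some point of $\K$ exceeds a vertex $z$ by at least $r$ in both coordinates, then $\LR(z)\ge r$.
\end{itemize}
The mean facet has one endpoint on each arm. By (G1) it equals $[z'_{J'},z_J]$ for some indices $J,J'$. Write the point where it meets the diagonal as $z_*=(D+H/2,D+H/2)$, so that $H=h(z_*)$. By (G2), $z_*$ is the highest point of $\K$ on the diagonal. In particular $H\ge0$.

\begin{Lemma}\label{lem:geom}
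Every path of positive area satisfies the following.
\begin{itemize}
\item[(i)] $H/2\le\MiLR\le H$ and $\min(M,M')\le H\le\max(S_J,S'_{J'})$.
\item[(ii)] $\max(J,J')\le\MiFL\le2(J+J')+M+M'$.
\item[(iii)] If $0\le n<J$ and $S_J\le0$, then $S_n\le H+\frac nJS_J$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The bounds on $\MiLR$ follow from (G2) and from $z_*\in\mathcal C$. The segment joining the highest vertices of the two arms lies in $\K$ and meets the diagonal, so $H\ge\min(M,M')$. The last bound holds because $z_*\in[z'_{J'},z_J]$.

(ii) We have $z_J-z'_{J'}=(J+J'+S_J,\,-J-J'-S'_{J'})$, with $-J\le S_J\le M$ and $-J'\le S'_{J'}\le M'$.

(iii) The mean facet is not horizontal, since $J>0$. It meets the line $y=D-n$ at the point $(1-\tau)z_*+\tau z_J$, where $\tau=\frac{n+H/2}{J+H/2}\in[\frac nJ,1]$. The vertex $z_n\in\K$ cannot lie to the right of this point. Hence $S_n\le(1-\tau)H+\tau S_J\le H+\frac nJS_J$.
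\end{proof}

\section{Analysis of the mean facet length and the mean local roughness}\label{sec:mean}

\subsection{Upper bounds}

\begin{Prop}[Upper tails]\label{prop:upper}
For every $t>0$,
\[
\PlN\big[\MiFL\ge tN^{2/3}\big]\le C\e^{-c\min(t^3,N)},\qquad
\PlN\big[\MiLR\ge tN^{1/3}\big]\le C\e^{-c\min(t^{3/2},N)} .
\]
\end{Prop}

We trap each arm between two parabolas. By~\eqref{eq:drift}, we can fix $K_1\ge1$ such that $\frac{2j^2}{K_1N}\le1-\mu_j\le\frac{K_1j^2}{2N}$ for all $d\in I_N$ and $0\le j\le d$. For an integer $n\in[N^{2/3},N]$, define
\[
\Par_n:=\Big\{-K_1\frac{n^2+j^2}{N}\le S_j\le\frac{n^2-j^2}{K_1N}\ \text{ for all }0\le j\le D\Big\}.
\]

\begin{Lemma}\label{lem:par}
For $d\in I_N$ and $N^{2/3}\le n\le N$, we have $\Q_d[\Par_n^c]\le C\e^{-cn^3/N^2}$.
\end{Lemma}

\begin{proof}
Suppose that one of the inequalities fails at $j$. By the choice of $K_1$, and since $n^2/N\ge N^{1/3}$ is large, $|\bar S_j|\ge c(n^2+j^2)/N$. If $(k-1)n\le j<kn$, then $n^2+j^2\ge k^2n^2/2$. So~\eqref{eq:doob} gives
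\[
\Q_d[\Par_n^c]\le\sum_{k\ge1}\Q_d\Big[\max_{j<kn}|\bar S_j|\ge\frac{ck^2n^2}{N}\Big]
\le\sum_{k\ge1}2\exp\Big(-c\min\Big(\frac{k^3n^3}{N^2},\frac{k^2n^2}{N}\Big)\Big).
\]
The lemma follows, because $n^2/N\ge n^3/N^2\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Assume that $\Par_n\cap\Par_n'$ occurs. Then $M$, $M'$ and $H$ are at most $n^2/(K_1N)$. If $J>n$, then $S_J\le0$, and Lemma~\ref{lem:geom}(iii) yields
\[
-\frac{2K_1n^2}{N}\le S_n\le\frac{n^2}{K_1N}+\frac nJ\cdot\frac{n^2-J^2}{K_1N}\le\frac{2n^2-nJ}{K_1N}.
\]
So $J\le(2+2K_1^2)n$ in all cases, and likewise for $J'$. By Lemma~\ref{lem:geom}(i) and (ii), on $\Par_n\cap\Par_n'$ we have
\begin{equation}\label{eq:onPar}
\max(M,M',\MiLR)\le n^2/N,\qquad \max(J,J',\MiFL)\le Cn .
\end{equation}
By Proposition~\ref{prop:comp} and Lemma~\ref{lem:par}, this event has $\PlN$-probability at least $1-C\e^{-cn^3/N^2}$.

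We may assume that $t$ exceeds a large constant. The first bound then follows by taking $n=\min(\lfloor c_0tN^{2/3}\rfloor,N)$ with a small constant $c_0>0$, and the second by taking $n=\min(\lfloor\frac12\sqrt tN^{2/3}\rfloor,N)$.
\end{proof}

\subsection{Lower bounds}

\begin{Prop}[Lower tails]\label{prop:lower}
For every $\eta\in(0,1)$,
\[
\limsup_{N\to\infty}\PlN\Big[\MiLR\le\tfrac\eta2N^{1/3}\ \text{ or }\ \MiFL<\eta^3N^{2/3}\Big]\le C\sqrt\eta .
\]
\end{Prop}

We show that each arm climbs above height $r:=\eta N^{1/3}$, but not within its first $k:=\lceil\eta^3N^{2/3}\rceil$ rows. Define
\[
\Rise:=\Big\{\max_{j<k}S_j\le r<M\Big\}.
\]

\begin{Lemma}\label{lem:rise}
If $N$ is large in terms of $\eta$, then $\Q_d[\Rise^c]\le C\sqrt\eta$ for all $d\in I_N$.
\end{Lemma}

\begin{proof}
Since $\mu_j\le1$, \eqref{eq:doob} gives $\Q_d[\max_{j<k}S_j>r]\le2\e^{-c/\eta}\le C\sqrt\eta$.

It remains to bound $\Q_d[M\le r]$. Couple $X$ with independent geometric variables $Y_j$ of ratio $\frac12$ so that $Y_j\ge X_j$ for $j\le d$. Let $W$ be the walk that makes $Y_0$ steps $+1$, one step $-1$, then $Y_1$ steps $+1$, one step $-1$, and so on. It is a simple symmetric random walk. Put $n:=\lceil\eta N^{2/3}\rceil$ and $\Delta:=\sum_{j\le n}(Y_j-X_j)\ge0$. Then
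\[
\max_{i\le n}W_i\le\max_{j\le n}\,(Y_0+\dots+Y_j-j)\le M+\Delta,
\]
and $\E[\Delta]=1-\mu_n\le Cn^2/N$ by~\eqref{eq:drift}. By the reflection principle, for every integer $u\ge1$,
\[
\PP\Big[\max_{i\le n}W_i<u\Big]=\PP[-u\le W_n<u]\le\frac{Cu}{\sqrt n}.
\]
Combining this with Markov's inequality, we get
\[
\Q_d[M\le r]\le\PP\Big[\max_{i\le n}W_i\le2r\Big]+\PP[\Delta>r]\le\frac{Cr}{\sqrt n}+\frac{Cn^2}{Nr}\le C\sqrt\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
On $\Rise\cap\Rise'$, Lemma~\ref{lem:geom}(i) gives $H>r$, hence $\MiLR>r/2$ and $\max(S_J,S'_{J'})>r$. The last inequality forces $\max(J,J')\ge k$, so $\MiFL\ge k$ by Lemma~\ref{lem:geom}(ii). We conclude with Proposition~\ref{prop:comp} and Lemma~\ref{lem:rise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mean}]
Take $t$ large in Proposition~\ref{prop:upper} and $\eta$ small in Proposition~\ref{prop:lower}, both in terms of $\varepsilon$.
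\end{proof}

\section{Analysis of the maximal facet length and the maximal local roughness}\label{sec:max}

We now prove Theorem~\ref{th:max}, which is the combination of Propositions~\ref{prop:maxup} and~\ref{prop:maxlow} below. Set
\[
L:=\lceil N^{2/3}(\log N)^{1/3}\rceil,\qquad\omega(n):=\sqrt{n\log N}+\log N,
\]
so that $\omega(L)\asymp L^2/N\asymp N^{1/3}(\log N)^{2/3}$. Let $\Reg$ be the event that $D\in I_N$ and that $|\bar S_k-\bar S_i|\le K_2\,\omega(k-i)$ for all $-1\le i<k\le D$. By~\eqref{eq:doob} and a union bound, we can fix $K_2$ so that $\Q_d[\Reg^c]\le1/N$ for $d\in I_N$. By Proposition~\ref{prop:comp} and Lemma~\ref{lem:par}, the event
\[
\Good:=\Reg\cap\Reg'\cap\Par_L\cap\Par_L'
\]
has $\PlN$-probability tending to $1$.

For $i\le j\le k$ with $i<k$, define
\[
\delta(i,j,k):=\frac{k-j}{k-i}S_i+\frac{j-i}{k-i}S_k-S_j .
\]
This is the number $\delta$ for which $z_j+(\delta,0)\in[z_i,z_k]$. The second differences of $\mu$ are $m(\frac{j+1}d)-m(\frac jd)\le-c/N$. Writing $S=\mu+\bar S$, we obtain on $\Reg$
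\begin{equation}\label{eq:chord}
\delta(i,j,k)\le K_2\,\omega(k-i)-c\,\frac{(j-i)(k-j)}{N}.
\end{equation}

\subsection{Upper bounds}

\begin{Prop}\label{prop:maxup}
On $\Good$, we have $\MFL\le CL$ and $\MLR\le CL^2/N$.
\end{Prop}

\begin{proof}
By~\eqref{eq:onPar}, $J$ and $\MiFL$ are at most $CL$. By symmetry, it remains to treat the facets after the mean facet and the vertices of the right arm.

These facets join $z_J$ to $z_D$ and have the form $[z_i,z_k]$. For such a facet, $\delta(i,j,k)\ge0$ whenever $i\le j\le k$. Taking $j=\lfloor(i+k)/2\rfloor$ in~\eqref{eq:chord} gives $\lfloor(k-i)^2/4\rfloor\le CN\omega(k-i)$, hence $k-i\le CL$. Since $\mu$ is non-increasing, the length of the facet is at most
\[
2(k-i)+S_k-S_i\le2(k-i)+K_2\,\omega(k-i)\le CL .
\]

If $j>J$, then $i\le j\le k$ for one of these facets, and~\eqref{eq:chord} gives $\LR(z_j)\le\delta(i,j,k)\le CL^2/N$. If $j\le J$, then $S_j\ge-CL^2/N$ by $\Par_L$, while $h\le L^2/N$ on $\K$ by~\eqref{eq:onPar}. Moving right from $z_j$, we therefore meet $\mathcal C$ within distance $CL^2/N$. Finally, each vertex of the right arm lies within distance $X_j\le1+K_2\,\omega(1)$ of some $z_j$.
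\end{proof}

\subsection{Lower bounds}

\begin{Prop}\label{prop:maxlow}
With $\PlN$-probability tending to $1$, we have $\MFL\ge cL$ and $\MLR\ge cL^2/N$.
\end{Prop}

Given constants $\chi,\kappa>0$, set $n:=\lfloor\chi L\rfloor$ and $r:=\kappa n^2/N$. Let $\Dip$ be the event that $D\in I_N$ and that $\delta(j-n,j,j+n)\ge r$ for some $j\in[D/2,D-n]$.

\begin{Lemma}\label{lem:dip}
One can choose $\chi$ and $\kappa$ so that $\PlN[\Dip]\to1$.
\end{Lemma}

\begin{proof}
Fix $d\in I_N$ and $j\in[d/2,d-n]$. Put $U:=X_{j-n+1}+\dots+X_j$ and $V:=X_{j+1}+\dots+X_{j+n}$, so that $\delta(j-n,j,j+n)=(V-U)/2$. Exchanging $X_i$ with $X_{i+n}$ for all $j-n<i\le j$ swaps $U$ and $V$, preserves the length, and lowers the area by $n(U-V)$. By~\eqref{eq:Qd}, for every integer $u$,
\[
\Q_d[V-U=u]=\e^{-\beta nu/d}\,\Q_d[U-V=u].
\]
The mean $\nu$ of $U-V$ satisfies $\nu\asymp n^2/N$, with constants independent of $\chi$. Its variance is at most $4n=o(\nu^2)$. By Chebyshev's inequality, $\Q_d[\nu/2\le U-V\le2\nu]\ge\frac12$ for large $N$. Hence
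\[
\Q_d[V-U\ge\nu/2]\ge\tfrac12\e^{-2\beta n\nu/d}\ge\tfrac12N^{-C\chi^3}.
\]
Choose $\kappa$ so that $r\le\nu/4$, and $\chi$ so that $C\chi^3\le\frac14$. Values of $j$ spaced $2n$ apart give independent events, and there are at least $cN/L$ of them. Thus $\Q_d[\Dip^c]\le\exp(-cN^{3/4}/L)\to0$, and Proposition~\ref{prop:comp} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:maxlow}]
Work on $\Good\cap\Dip$, and let $j$ be given by $\Dip$. The midpoint of $[z_{j-n},z_{j+n}]$ belongs to $\K$ and equals $z_j+(\delta,0)$ with $\delta\ge r\asymp L^2/N$.

Since $j\ge D/2>J$, there is a facet $[z_i,z_k]$ with $i\le j\le k$, and necessarily $\delta(i,j,k)\ge r$. By~\eqref{eq:chord}, $K_2\,\omega(k-i)\ge r$. Hence $\MFL\ge k-i\ge cL$.

The segment $[z_{j-n},z_{j+n}]$ has vertical extent $2n$ and horizontal extent at most $2n+K_2\,\omega(2n)\le4n$. Follow it from its midpoint until the ordinate has increased by $r/3\le n$. The abscissa decreases by at most $2r/3$, so we reach a point of $\K$ that exceeds $z_j$ by at least $r/3$ in both coordinates. By (G2), $\MLR\ge\LR(z_j)\ge r/3$.
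\end{proof}

\section{Discussion: the scope of the method}\label{sec:disc}

\paragraph{Other rays.}
After stating Theorem~\ref{th:mean}, D'Alimonte and Panis remark that their argument also applies to the facet meeting a ray $y=\alpha x$. The change of measure has an analogue there. We only outline it, and nothing above depends on this paragraph.

Cut the path at a vertex $z=(d',d)$ within distance $1$ of the ray. Define $R>0$ by $q+q'=1$, where $q=\lambda\e^{d/R}$ and $q'=\lambda\e^{d'/R}$. Let $\Q_z$ give the ratios $q\e^{-j/R}$ and $q'\e^{-j/R}$ to $X_j$ and $X_j'$. The computation of Lemma~\ref{lem:tilt} becomes
\[
\E_z[\A]=a_\alpha R^2+O(R),\qquad\lambda^{|\gamma|}\asymp\e^{-a_\alpha R-\A(\gamma)/R}\,\Q_z[\gamma],
\]
for some $a_\alpha>0$, with constants that may depend on $\alpha$. A path contains boundedly many such vertices, so one can sum over $z$ instead of $d$ in Proposition~\ref{prop:comp}. The height is now $2q'(x-d')+2q(y-d)$, for which both arms start with zero drift. Lemma~\ref{lem:geom} then acquires constant factors and bounded errors, and an invariance principle replaces the reflection principle in Lemma~\ref{lem:rise}.

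\paragraph{Other models.}
Our proof owes its brevity to the exact independence of the runs of the path. The resampling methods of~\cite{Ham1,Ham2,DP} were designed with the random-cluster model in mind, where this independence is not available. We make no claim about that model, or about the scaling limit problem posed in~\cite{DP}.

\end{document}
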